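\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{applemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\then}{\Rightarrow}

\begin{document}

\title[Unique factorization of Poisson and Lie algebroid germs]
{Unique factorization for germs of Poisson manifolds and Lie algebroids}
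\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every germ of a Poisson manifold, and every germ of a
Lie algebroid, is a product of indecomposable germs that are unique
up to isomorphism and order. In particular, common factors can always
be cancelled. The results hold in the smooth, real analytic and
holomorphic settings, with no assumptions on the singularities. The
main tool is a Fitting decomposition for Lie algebroids, whose two
factors are obtained as strong stable manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The local study of Poisson manifolds rests on Weinstein's splitting
theorem \cite{We83}. Around any point, a Poisson manifold is the
product of a symplectic manifold and a Poisson manifold whose bracket
vanishes at that point, and both factors are unique up to local
isomorphism. Lie algebroids have a similar splitting, with a tangent
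bundle in place of the symplectic factor \cite{Du,Fe,We00}. These
theorems single out one type of factor. The remaining one, which
carries the singularity, may split further and in many ways.

This leads to two basic questions. Is the decomposition of a germ
into indecomposable factors unique? And does an isomorphism of germs
$$
X\times Z\cong Y\times Z
$$
force $X\cong Y$? The second question is the local form of the
\emph{cancellation problem}, which has been studied for Poisson
algebras, with $Z$ an affine space with zero bracket, by Gaddis, Wang
and Yee \cite{GW,GWY}. The splitting theorems answer it when $Z$ is
symplectic or a tangent bundle. For Lie algebras, and hence within the
class of linear Poisson structures, both questions are answered by
the Krull--Schmidt theorem. We know of no earlier result for
arbitrary germs. The closest ones concern other geometric structures:
de Rham's decomposition of Riemannian manifolds \cite{dR}, Ephraim's
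unique factorization of reduced irreducible complex singularities
\cite{Ep}, and the cancellation theorem of Hauser and M\"uller for
germs of analytic spaces \cite{HM}.

In this paper we answer both questions affirmatively. We prove in
Theorems~\ref{thm:alg} and \ref{thm:poisson} that \emph{every germ of
a Lie algebroid or of a Poisson manifold is a product of
indecomposable germs, uniquely determined up to isomorphism and
order}. This holds for smooth, real analytic and holomorphic germs,
and cancellation follows (Corollary~\ref{cor:cancel}). We also show
in Theorem~\ref{thm:match} that an isomorphism between two
decompositions pairs up the factors in a canonical way, apart from a
short list of elementary germs that play the role of de Rham's
Euclidean factor. These statements are local in an essential way, and
they fail for global manifolds (Example~\ref{ex:global}).

The overall scheme is Fitting's proof of the Krull--Schmidt theorem
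\cite{Fi}. Given two decompositions of an object, one projects a
factor $X$ of the first to a factor of the second and back. Then one
splits $X$ into the kernel and the image of a high power of the
resulting endomorphism. The difficulty lies in this last step. For
germs, kernels and images need not be manifolds and need not
stabilize. Formal arguments do not suffice either, since a smooth
Poisson germ can be indecomposable and have zero Taylor series.

We replace the kernel by a strong stable manifold, which turns out to
be a Lie subalgebroid (Theorem~\ref{thm:stable}). The natural
substitute for the image would be a center manifold, but center
manifolds are in general neither unique nor smooth \cite{vS}. We
avoid them by using a binary operation on $X$ that comes from the two
decompositions. Out of it we build a second endomorphism whose
\emph{strong stable} manifold is the missing factor
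(Theorem~\ref{thm:fitting}). This construction uses diagonal maps,
which are morphisms of Lie algebroids but not of Poisson manifolds,
so our proof of the Poisson result goes through cotangent algebroids.

\medskip

\noindent{\bf Organization.}
Section~\ref{sec:prelim} sets up the categories of germs and recalls
a criterion for subalgebroids. We construct stable subalgebroids in
Section~\ref{sec:stable} and derive the Fitting decomposition in
Section~\ref{sec:fitting}. The factorization theorems and their
consequences are in Section~\ref{sec:unique}. The appendix proves the
version of the stable manifold theorem that we need.

\medskip

\noindent{\bf Notation and conventions.}
We fix one of three settings: smooth or real analytic, with $\K=\R$,
or holomorphic, with $\K=\mathbb C$. Manifolds, bundles and maps
belong to that setting, all dimensions and ranks are finite, and
sections are local. We write $A\then M$ for a Lie algebroid, $\rho$
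for its anchor and $\dd_A$ for the differential on sections of
$\wedge^\bullet A^*$. Eigenvalues are always taken in $\mathbb C$.

\section{Preliminaries}\label{sec:prelim}

We collect here the formal properties of products of germs. General
references are \cite{DZ,Mac}.

\subsection{Germs of Lie algebroids}

A \emph{Lie algebroid germ} is a Lie algebroid $A\then M$ with a base
point $x\in M$, considered up to restriction to neighborhoods of $x$.
A \emph{morphism} $\Phi:A\to A'$ is the germ of a vector-bundle map,
covering a map $\phi$ that preserves base points, such that
$\Phi^*\dd_{A'}=\dd_A\Phi^*$. In particular,
$\rho'\circ\Phi=\dd\phi\circ\rho$.

The direct product $A\times A'\then M\times M'$ is a product in the
categorical sense \cite{HiMa}, so projections and diagonals are
morphisms. For any $y\in M'$, the map $a\mapsto(a,0_y)$ is a
Lie-algebroid map $A\to A\times A'$. Taking for $y$ the base point, we
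get the \emph{inclusion} of a factor, written $a\mapsto (a,0)$.
Formulas involving elements will be used as shorthand for composites
of such morphisms.

The \emph{linear part} of a germ, and of a morphism, is defined by
$$
\T A=T_xM\oplus A_x,\qquad \T\Phi=\dd_x\phi\oplus\Phi_x .
$$
These are the tangent space and the differential at the point $0_x$
of the total space. The functor $\T$ takes products to direct sums,
compatibly with projections and inclusions. By the inverse function
theorem,
\begin{equation}\label{eq:ift}
\Phi \text{ is an isomorphism}\iff \T\Phi\text{ is invertible}.
\end{equation}

We call $\dim\T A$ the \emph{size} of $A$. A germ is
\emph{indecomposable} if it has positive size and is not isomorphic
to a product of two germs of positive size.

\begin{example}\label{ex:elementary}
There are two germs of size one: the abelian Lie algebra
$\K\then\ast$ and the zero algebroid $0\then\K$. Their products have
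zero anchor, so $T\K\then\K$ is also indecomposable. We call these
three germs \emph{elementary}.
\end{example}

\subsection{Poisson germs}\label{subsec:poisson}

A \emph{Poisson germ} is the germ of a Poisson manifold $(P,\pi)$ at
a point $x$. Morphisms are germs of Poisson maps that preserve base
points. We put $\T P=T_xP$ and $\T\Phi=\dd_x\Phi$, so that
\eqref{eq:ift} holds again. Size and indecomposability are defined as
before, using the usual product of Poisson manifolds.

A Poisson germ is \emph{centered} if $\pi_x=0$. A product is centered
if and only if its factors are. In that case the inclusions of the
factors, as well as the projections, are Poisson maps. The only
centered germ that we call \emph{elementary} is the line $\K$ with
zero bracket.

\begin{example}
A product of two one-dimensional Poisson germs has zero bracket. So
the smooth germ $e^{-1/(x^2+y^2)}\,\partial_x\wedge\partial_y$ at
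$0\in\R^2$ is indecomposable, although it has the same Taylor series
as a product of two lines.
\end{example}

The following notation applies both to Lie algebroid germs and to
centered Poisson germs. The \emph{components} of a morphism
$$
\Phi:X_1\times\dots\times X_r\to Y_1\times\dots\times Y_s
$$
are the morphisms $\Phi_{ji}=\pr_j\circ\Phi\circ\inc_i:X_i\to Y_j$.
Their linear parts are the blocks of the matrix $\T\Phi$.

A Poisson germ $P$ has a cotangent Lie algebroid $T^*P\then P$, with
anchor $\pi^\sharp$, and $T^*(P\times P')=T^*P\times T^*P'$. A Poisson
isomorphism $\Phi$ lifts to the Lie-algebroid isomorphism
$\widetilde\Phi=(\dd\Phi^{-1})^*$.

\begin{lemma}\label{lem:lift}
Let $\Phi$ be an isomorphism between products of centered Poisson
germs, with inverse $\Psi$. Then the component $\widetilde\Phi_{ji}$
of its cotangent lift covers $\Phi_{ji}$, and
$\T\widetilde\Phi_{ji}=\T\Phi_{ji}\oplus(\T\Psi_{ij})^*$.
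\end{lemma}

\begin{proof}
The inclusions and projections of the cotangent algebroids cover
those of the Poisson germs. On the fibre over the base point,
$\widetilde\Phi$ is the transpose of the block matrix $\T\Psi$.
\end{proof}

\subsection{Subalgebroids and invariant submanifolds}

Let $A\then M$ be a Lie algebroid and let $N\subset M$ be an embedded
submanifold, with normal bundle $\nu=TM|_N/TN$. The anchor induces a
bundle map
$$
\bar\rho:A|_N\to\nu,
$$
and $N$ is called \emph{invariant} if $\bar\rho=0$. The invariant
submanifolds of a cotangent algebroid $T^*P$ are the Poisson
submanifolds of $P$.

Let $B\subset A|_N$ be a vector subbundle, and call a section of $A$
\emph{adapted} if it takes values in $B$ along $N$. Then $B\then N$
is a Lie subalgebroid if and only if $\bar\rho|_B=0$ and brackets of
adapted sections are adapted, see \cite[\S A.2]{BCH} and
\cite[Def.~4.3.14]{Mac}. We need the second condition in tensorial
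form.

\begin{lemma}\label{lem:R}
Assume that $\bar\rho|_B=0$.
\begin{enumerate}[(a)]
\item There is a bundle map $R:\wedge^2B\to A|_N/B$ such that
$$
R(X|_N,Y|_N)=[X,Y]|_N \bmod B
$$
for all adapted sections $X,Y$. Hence $B$ is a Lie subalgebroid if
and only if $R=0$.
\item If $\Phi:A\to A$ is a Lie-algebroid map with $\Phi(B)\subset B$,
and $\bar\Phi$ is the induced map of $A|_N/B$, then
$R(\Phi a,\Phi b)=\bar\Phi R(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a section of $A^*$ that annihilates $B$. For adapted
$X,Y$, the functions $\xi(X)$ and $\xi(Y)$ vanish on $N$, and the
vector fields $\rho(X)$ and $\rho(Y)$ are tangent to $N$. So along
$N$ we have
$$
\xi([X,Y])=-\dd_A\xi(X,Y).
$$
The right-hand side is tensorial in $X$ and $Y$, and the sections
$\xi$ span the annihilator of $B$. This proves (a). For (b), note
that $\Phi^*\xi$ also annihilates $B$. Therefore
\[
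\xi\big(R(\Phi a,\Phi b)\big)=-(\Phi^*\dd_A\xi)(a,b)
=-(\dd_A\Phi^*\xi)(a,b)=\xi\big(\bar\Phi R(a,b)\big).\qedhere
\]
\end{proof}

\section{Stable subalgebroids}\label{sec:stable}

In this section $\Phi$ is an endomorphism of a Lie algebroid germ
$A\then M$ at $x$, covering $\phi$. It need not be invertible. We
show that the directions that $\T\Phi$ contracts most strongly are
tangent to a Lie subalgebroid.

\subsection{The stable subbundle}

\begin{definition}\label{def:stable}
A \emph{stable splitting} for $\Phi$ is a $\T\Phi$-invariant
decomposition $\T A=V^s\oplus V^c$ for which there are constants
$$
0<\alpha<1<\gamma,\qquad \beta>\alpha\gamma,
$$
such that the eigenvalues $\lambda$ of $\T\Phi$ satisfy
$|\lambda|<\alpha$ on $V^s$ and $\beta<|\lambda|<\gamma$ on $V^c$.
\end{definition}

Write $T=T_xM$ and $E=A_x$. The map $\T\Phi$ preserves $T$ and $E$,
and its spectra on $V^s$ and $V^c$ are disjoint. Hence
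$V^s=T^s\oplus E^s$ and $V^c=T^c\oplus E^c$, where $T=T^s\oplus T^c$
and $E=E^s\oplus E^c$.

The next proof applies the stable manifold theorem to the total space
of $A$. Linearity is then recovered from the principle, due to
Grabowski and Rotkiewicz \cite{GR}, that a submanifold preserved by
the homotheties is a vector subbundle.

\begin{lemma}\label{lem:subbundle}
Given a stable splitting for $\Phi$, there is a germ of vector
subbundle $B\to N$ of $A\to M$ with $T_xN=T^s$ and $B_x=E^s$ that is
mapped into itself by every endomorphism of $A$ commuting with
$\Phi$. In particular, $\Phi(B)\subset B$.
\end{lemma}

\begin{proof}
Choose a chart and a trivialization, so that $\Phi$ becomes a map of
$V=T\oplus E$ fixing the origin, with differential $\T\Phi$. Give $V$
a norm of the form $|(p,e)|=\max(|p|,|e|)$. Lemma~\ref{lem:irwin}
provides a map $\sigma:V^s\to V$, defined near $0$, with
$\pr^s\circ\sigma=\id$. Its image $W$ is tangent to $V^s$ and agrees
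near $0$ with
$$
W_\delta=\{v:\ |\Phi^n(v)|\le\delta\alpha^n\text{ for all }n\ge0\}.
$$
For $0\le t\le1$, the homothety $h_t(p,e)=(p,te)$ commutes with
$\Phi$ and does not increase norms, so it preserves $W_\delta$. It
also commutes with $\pr^s$. Hence $\sigma\circ h_t=h_t\circ\sigma$ on
a neighborhood of $0$ that does not depend on $t$. If $\sigma_1$ and
$\sigma_2$ are the components of $\sigma$ in $T$ and $E$, this reads
$$
\sigma_1(p,te)=\sigma_1(p,e),\qquad \sigma_2(p,te)=t\,\sigma_2(p,e).
$$
Setting $t=0$ in the first equation shows that $\sigma_1$ does not
depend on $e$. Differentiating the second at $t=0$ shows that
$\sigma_2$ is linear in $e$. Thus $W$ is the germ at $0_x$ of a
vector subbundle $B$ over the image $N$ of $\sigma_1$.

By Lemma~\ref{lem:irwin}, an endomorphism commuting with $\Phi$
preserves $W$. Being fibrewise linear, it preserves $B$ over a
neighborhood of $x$.
\end{proof}

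\subsection{Compatibility with the anchor and the bracket}

\begin{theorem}\label{thm:stable}
Given a stable splitting for $\Phi$, the subbundle $B\to N$ of
Lemma~\ref{lem:subbundle} is a Lie subalgebroid of $A$, with
$\T B=V^s$. If the anchor of $A$ vanishes at $x$, then $N$ is an
invariant submanifold.
\end{theorem}

\begin{proof}
A linear map whose eigenvalues have modulus less than $c$ has
operator norm less than $c$ in a suitable norm. We choose such norms
on $T^s$ and on the fibres at $x$ of $B$, $A|_N$, $\nu$ and $A|_N/B$.
For the last two we use the inverses of the induced maps. We extend
these norms by local trivializations and identify $N$ with a small
ball in $T^s$. By continuity, if the ball is small enough, then on
all of $N$:
\begin{enumerate}[(i)]
\item $|\phi(p)|\le\alpha|p|$, so $\phi$ can be iterated on $N$;
\item $\Phi$ has norm at most $\alpha$ on $B$ and at most $\gamma$ on
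$A|_N$;
\item the maps induced by $\dd\phi$ on $\nu$ and by $\Phi$ on
$A|_N/B$ are fibrewise invertible, with inverses of norm at most
$\beta^{-1}$.
\end{enumerate}
Below, $C$ denotes constants that do not depend on $n$.

Since $\rho\circ\Phi=\dd\phi\circ\rho$, the map $\bar\rho$
intertwines $\Phi$ with the map induced on $\nu$. So (iii) gives, for
$p\in N$, $a\in A_p$ and $n\geq0$,
\begin{equation}\label{eq:anchor}
|\bar\rho(a)|\le\beta^{-n}\,\|\bar\rho_{\phi^n(p)}\|\,|\Phi^n a|.
\end{equation}
If $a\in B_p$, the right-hand side is at most $C(\alpha/\beta)^n$,
which tends to zero. Hence $\bar\rho|_B=0$, and the tensor $R$ of
Lemma~\ref{lem:R} is defined. By part (b) of that lemma, for
$a,b\in B_p$,
$$
|R(a,b)|\le\beta^{-n}\,|R(\Phi^na,\Phi^nb)|\le C(\alpha^2/\beta)^n .
$$
Therefore $R=0$, and $B$ is a Lie subalgebroid.

Finally, suppose that $\rho$ vanishes at $x$. Then
$\|\bar\rho_q\|\le C|q|$ for $q\in N$ near $x$. By (i) and (ii), the
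right-hand side of \eqref{eq:anchor} is now at most
$C(\alpha\gamma/\beta)^n$ for every $a\in A_p$. This tends to zero,
so $\bar\rho=0$.
\end{proof}

\section{A Fitting decomposition}\label{sec:fitting}

A linear endomorphism $z$ of a finite-dimensional space $V$ has a
unique \emph{Fitting decomposition} $V=V_0\oplus V_1$ into invariant
subspaces, with $z$ nilpotent on $V_0$ and invertible on $V_1$. We
now lift it to a product decomposition of a Lie algebroid germ, when
$z$ comes from a suitable binary operation.

\subsection{Means}

\begin{definition}
A \emph{mean} on a Lie algebroid germ $A$ is a morphism
$m:A\times A\to A$ whose linear part has the form
$$
\T m(v,v')=zv+(1-z)v' .
$$
The endomorphism $z$ of $\T A$ is called its \emph{weight}.
\end{definition}

The basic example is the operation $((a,a'),(b,b'))\mapsto(a,b')$ on
a product, whose weight is a projection. Such operations are a
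standard way of encoding products in universal algebra, see
\cite{CJT}. The weight of a general mean can have arbitrary
eigenvalues.

\begin{lemma}\label{lem:word}
Let $m$ be a mean on $A$ with weight $z$. For every sufficiently
large integer $n$, there is an endomorphism $w_n$ of $A$ with
$$
\T w_n=(1-z)\big(1+nz(1-z)\big)^{-1}.
$$
\end{lemma}

\begin{proof}
We first choose an integer $j\ge2$ such that $z^j+1-z$ is invertible,
that is, $\lambda^j+1-\lambda\neq0$ for every eigenvalue $\lambda$ of
$z$. For $\lambda=0$ this always holds. If $\lambda$ is a root of
unity, it holds whenever $\lambda^j=1$, because $\lambda\ne2$. For
any other $\lambda$ the powers $\lambda^j$ are distinct, so it fails
for at most one $j$. Any large common multiple of the orders of the
roots of unity among the eigenvalues will therefore do.

The endomorphisms $u(a)=m(a,0)$ and $u'(a)=m(0,a)$ have linear parts
$z$ and $1-z$. Consider the morphism
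$$
k:A\times A\to A,\qquad k(a,b)=m\big(m(u^{j-2}(b),a),\,b\big).
$$
Its linear part is
$$
\T k(v,v')=z(1-z)\,v+(z^j+1-z)\,v'.
$$
By \eqref{eq:ift}, $g(b)=k(0,b)$ is an automorphism of $A$. So
$s(a,b)=k(a,g^{-1}(b))$ is a morphism with
$$
\T s(v,v')=z(1-z)\,v+v'.
$$
Define endomorphisms of $A$ by $e_0=\id$ and
$e_{n+1}(a)=s(a,e_n(a))$. Then $\T e_n=1+nz(1-z)$, which is
invertible for all but finitely many $n$. For the remaining $n$ we
take $w_n=u'\circ e_n^{-1}$.
\end{proof}

\begin{theorem}\label{thm:fitting}
Let $m$ be a mean on a Lie algebroid germ $A$, and let
$\T A=V_0\oplus V_1$ be the Fitting decomposition of its weight. There
are Lie subalgebroids $A_0,A_1\subset A$, with $\T A_i=V_i$, such
that $m$ restricts to an isomorphism
$$
A_1\times A_0\xrightarrow{\ \sim\ }A .
$$
If the anchor of $A$ vanishes at the base point, then the bases of
$A_0$ and $A_1$ are invariant submanifolds.
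\end{theorem}

\begin{proof}
The endomorphism $u=m(\cdot,0)$ has linear part $z$, which is
nilpotent on $V_0$ and invertible on $V_1$. Choose $\beta>0$ and
$\gamma>1$ with $\beta<|\lambda|<\gamma$ for all nonzero eigenvalues
$\lambda$ of $z$, and then choose $\alpha$ small. This shows that
$V^s=V_0$, $V^c=V_1$ is a stable splitting for $u$. Let $A_0$ be the
subalgebroid given by Theorem~\ref{thm:stable}.

The linear part of the endomorphism $w_n$ of Lemma~\ref{lem:word}
also preserves $V_0$ and $V_1$. Its only eigenvalue on $V_0$ is $1$.
Its eigenvalues on $V_1$ are
$$
\frac{1-\lambda}{1+n\lambda(1-\lambda)},
$$
where $\lambda$ runs over the nonzero eigenvalues of $z$. This number
is zero if $\lambda=1$, and tends to zero as $n\to\infty$ otherwise.
So for large $n$ the opposite choice $V^s=V_1$, $V^c=V_0$ is a stable
splitting for $w_n$, with $\alpha=\frac14$, $\beta=\frac23$ and
$\gamma=2$. Let $A_1$ be the corresponding subalgebroid.

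The restriction of $m$ to $A_1\times A_0$ has linear part
$z|_{V_1}\oplus(1-z)|_{V_0}$. This is invertible, so the restriction
is an isomorphism by \eqref{eq:ift}. The last assertion is part of
Theorem~\ref{thm:stable}.
\end{proof}

\subsection{Comparing two decompositions}

Two product decompositions of a germ give rise to a mean on each of
the factors. For an indecomposable factor this has the following
consequence.

\begin{proposition}\label{prop:dichotomy}
Let $\Phi:X\times X'\to Y\times Y'$ be an isomorphism of Lie
algebroid germs or of centered Poisson germs. Let $f:X\to Y$ and
$g:Y\to X$ be the components of $\Phi$ and $\Phi^{-1}$. If $X$ is
indecomposable, then $\T(g\circ f)$ is either nilpotent or
invertible.
\end{proposition}

\begin{proof}
Let $f':X\to Y'$ and $g':Y'\to X$ be the components involving $Y'$,
and put
\begin{equation}\label{eq:m}
m=\pr_X\circ\Phi^{-1}\circ(f\times f'):X\times X\to X.
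\end{equation}
Then $\T m(v,v')=\T(gf)v+\T(g'f')v'$. The identity
$\T\Phi^{-1}\,\T\Phi=1$ gives $\T(gf)+\T(g'f')=1$.

For Lie algebroid germs, $m$ is thus a mean of weight $\T(gf)$. Since
$X$ is indecomposable, Theorem~\ref{thm:fitting} forces $V_0=0$ or
$V_1=0$, as claimed.

For centered Poisson germs, \eqref{eq:m} is a composite of Poisson
maps, so it is a Poisson map. The same formula, applied to the
cotangent lift $\widetilde\Phi$, defines a mean $\widetilde m$ on
$T^*X$. It covers $m$ by Lemma~\ref{lem:lift}, so its weight restricts
to $\T(gf)$ on the summand $\T X$. The anchor of $T^*X$ vanishes at
the base point. Hence the bases $X_0$ and $X_1$ of the subalgebroids
given by Theorem~\ref{thm:fitting} are Poisson submanifolds of $X$.
Their tangent spaces form the Fitting decomposition of $\T(gf)$. The
restriction
$$
m:X_1\times X_0\to X
$$
is a Poisson map and a local diffeomorphism, so it is an isomorphism
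of Poisson germs. As $X$ is indecomposable, $X_0$ or $X_1$ is a
point.
\end{proof}

\section{Unique factorization}\label{sec:unique}

With Proposition~\ref{prop:dichotomy} in place of Fitting's lemma, we
can run the classical exchange argument. We then determine how an
isomorphism pairs up the factors, and draw some consequences.

\subsection{The factorization theorems}

\begin{proposition}\label{prop:exchange}
Let
$$
\Phi:X_1\times\dots\times X_r\to Y_1\times\dots\times Y_s
$$
be an isomorphism of Lie algebroid germs or of centered Poisson
germs, with inverse $\Psi$, and assume that all the factors are
indecomposable.
\begin{enumerate}[(a)]
\item For every $i$ there is a $j$ such that $\Phi_{ji}$ and
$\Psi_{ij}$ are isomorphisms.
\item For any such pair $(i,j)$, the component
$\prod_{k\ne i}X_k\to\prod_{l\ne j}Y_l$ of $\Phi$ is an isomorphism.
\item We have $r=s$ and, after reordering, $X_i\cong Y_i$ for all $i$.
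\end{enumerate}
\end{proposition}

\begin{proof}
The sum $\sum_j\T\Psi_{ij}\,\T\Phi_{ji}$ is the identity of the
nonzero space $\T X_i$, so one of its terms has nonzero trace. For
that $j$, neither $\T\Psi_{ij}\,\T\Phi_{ji}$ nor
$\T\Phi_{ji}\,\T\Psi_{ij}$ is nilpotent. Both are then invertible, by
Proposition~\ref{prop:dichotomy} applied to $X_i$ and to $Y_j$. It
follows that $\T\Phi_{ji}$ and $\T\Psi_{ij}$ are invertible, which
proves (a).

For (b), let $X'$ and $Y'$ be the products of the remaining factors.
They have the same size. Suppose that $v\in\T X'$ is killed by the
linear part of the component $X'\to Y'$. Then $w=\T\Phi(v)$ lies in
$\T Y_j$. The vector $\T\Psi_{ij}(w)$ is the component of $v$ in
$\T X_i$, which is zero. Hence $w=0$ and $v=0$, and (b) follows from
\eqref{eq:ift}.

Part (c) follows from (a) and (b) by induction on $r$.
\end{proof}

\begin{theorem}\label{thm:alg}
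Every smooth, real analytic or holomorphic Lie algebroid germ is
isomorphic to a finite product of indecomposable germs. The factors
are unique up to isomorphism and order.
\end{theorem}

\begin{proof}
Existence follows by induction on the size, and uniqueness is
Proposition~\ref{prop:exchange}(c).
\end{proof}

To treat Poisson germs that are not centered, we use the splitting
theorem \cite[Thm.~2.1]{We83}. Let $S$ be the germ of the symplectic
plane $\K^2$. The theorem says that a Poisson germ of rank $2k$ at
its base point is isomorphic to $S^k\times P^\perp$, where $P^\perp$
is a centered germ that is unique up to isomorphism. It holds in all
three settings, see also \cite{DZ,LPV}.

\begin{theorem}\label{thm:poisson}
Every smooth, real analytic or holomorphic Poisson germ is isomorphic
to a finite product of indecomposable Poisson germs. The factors are
unique up to isomorphism and order.
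\end{theorem}

\begin{proof}
Existence follows by induction on the dimension. By the splitting
theorem, an indecomposable Poisson germ is either centered or
isomorphic to $S$. So two decompositions of the same germ have the
form
$$
S^k\times X_1\times\dots\times X_r\cong
S^l\times Y_1\times\dots\times Y_s,
$$
with all $X_i$ and $Y_j$ centered and indecomposable. Comparing ranks
at the base point gives $k=l$. The uniqueness of $P^\perp$ then gives
$\prod X_i\cong\prod Y_j$, and Proposition~\ref{prop:exchange}(c)
applies.
\end{proof}

In other words, the isomorphism classes of germs of either kind form
a free commutative monoid under products. Counting the multiplicity
of each indecomposable factor, we obtain:

\begin{corollary}\label{cor:cancel}
Let $X,Y,Z$ be three Poisson germs or three Lie algebroid germs.
\begin{enumerate}[(a)]
\item If $X\times Z\cong Y\times Z$, then $X\cong Y$.
\item If $X^n\cong Y^n$ for some $n\ge1$, then $X\cong Y$.
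\end{enumerate}
\end{corollary}

\begin{remark}
Proposition~\ref{prop:exchange} also holds for germs equipped with an
action of a group by automorphisms fixing the base point, if
morphisms and decompositions are required to be equivariant. Indeed,
the mean \eqref{eq:m} and the endomorphisms $u$ and $w_n$ built from
it are then equivariant, so their stable subalgebroids are preserved
by the group (Lemma~\ref{lem:subbundle}). The rest of the proof is
unchanged. No averaging is involved, and the group can be arbitrary.
\end{remark}

\subsection{Matching the factors}

The factors of a germ are not unique as subobjects. For instance, let
$\mathfrak h_1$ and $\mathfrak h_2$ be Heisenberg algebras, with
brackets $[x_i,y_i]=z_i$. The automorphism of
$\mathfrak h_1\times\mathfrak h_2$ that sends $x_1$ to $x_1+z_2$ and
fixes the other basis vectors moves the first factor. Nevertheless,
every isomorphism determines which factor corresponds to which,
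except among the elementary ones.

\begin{lemma}\label{lem:translate}
Let $s:A\times A'\to B$ be a morphism of Lie algebroid germs such
that $s(\cdot,0):A\to B$ is an isomorphism.
\begin{enumerate}[(a)]
\item If $s(0,\cdot)$ covers a local diffeomorphism, then the germs of
$B$ at all points near its base point are isomorphic to one another.
\item If $s(0,\cdot)$ is an isomorphism, then $B$ is a product of
elementary germs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the base points of $A$ and $A'$, and let $s_0$ be
the base map of $s$. For $y$ near $x'$, the Lie-algebroid map
$a\mapsto s(a,0_y)$ has invertible linear part at $x$, by continuity.
So it identifies $A$ with the germ of $B$ at $s_0(x,y)$. Under the
hypothesis of (a), these points fill a neighborhood of the base point
of $B$. This proves (a).

In the situation of (b), the map $s$ induces a homomorphism of
isotropy Lie algebras
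$\mathfrak g_A\times\mathfrak g_{A'}\to\mathfrak g_B$ at the base
points. Each of the two commuting factors maps onto $\mathfrak g_B$,
so $\mathfrak g_B$ is abelian. By (a), the anchor of $B$ has constant
rank and all its isotropy algebras are abelian.

The splitting theorem for Lie algebroids \cite{Du,Fe,We00}, see also
\cite[\S8.5]{DZ}, gives $B\cong (T\K)^k\times B^\perp$, where the
anchor of $B^\perp$ vanishes at the base point. Having constant rank,
this anchor vanishes identically. Thus $B^\perp$ is a bundle of
abelian Lie algebras, and a local trivialization exhibits it as a
product of copies of $\K\then\ast$ and $0\then\K$.
\end{proof}

\begin{theorem}\label{thm:match}
Let $\Phi$ be as in Proposition~\ref{prop:exchange}. For each factor
$Y_j$ that is not elementary, there is exactly one $i$ such that
$\Phi_{ji}:X_i\to Y_j$ is an isomorphism. This defines a bijection
between the non-elementary factors of the two decompositions.
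\end{theorem}

\begin{proof}
Call a pair $(i,j)$ \emph{matched} if $\Phi_{ji}$ and $\Psi_{ij}$ are
both isomorphisms. By Proposition~\ref{prop:exchange}(a), applied to
$\Psi$, every $j$ belongs to a matched pair $(i,j)$. Suppose that
$\Phi_{jk}$ is also an isomorphism for some $k\ne i$. We show that
$Y_j$ is then elementary.

For Lie algebroid germs, we apply Lemma~\ref{lem:translate}(b) to the
component $X_i\times X_k\to Y_j$ of $\Phi$, and use that $Y_j$ is
indecomposable. For Poisson germs, we consider the component
$s:T^*X_i\times T^*X_k\to T^*Y_j$ of $\widetilde\Phi$. By
Lemma~\ref{lem:lift}, $s(\cdot,0)$ is an isomorphism and $s(0,\cdot)$
covers $\Phi_{jk}$. Lemma~\ref{lem:translate}(a) shows that the
Poisson structure of $Y_j$ has constant rank. Since $Y_j$ is
centered, this rank is zero, and since $Y_j$ is indecomposable, it is
a line.

This proves the first assertion. It also shows that each
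non-elementary $Y_j$ belongs to exactly one matched pair. By
symmetry, so does each non-elementary $X_i$. Matched factors are
isomorphic, so the matched pairs give the required bijection.
\end{proof}

The exception is necessary: all four components of a generic linear
automorphism of $\K\times\K$, with zero bracket, are isomorphisms.

\subsection{Linearization and global products}

Let $X$ be a centered Poisson germ, or a Lie algebroid germ whose
anchor vanishes at the base point $x$. Its \emph{linear model}
$X^\lin$ is the germ at the origin of $\mathfrak g^*$, respectively
of the action algebroid $\mathfrak g\ltimes T_xM$, where
$\mathfrak g$ is the isotropy Lie algebra at $x$ \cite{We83,We00}.
The germ $X$ is \emph{linearizable} if $X\cong X^\lin$. Passing to
linear models respects isomorphisms, products and sizes, and linear
models are linearizable.

\begin{corollary}
A product of such germs is linearizable if and only if each factor
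is.
\end{corollary}

\begin{proof}
A product of linearizable germs is linearizable. Conversely, if $X$ is
linearizable and $X\cong Y\times Z$, then also
$X\cong Y^\lin\times Z^\lin$. By induction on the size, $X$ is
therefore a product of linearizable indecomposable germs. By
Theorems~\ref{thm:alg} and \ref{thm:poisson}, any factor of $X$ is
isomorphic to a product of some of these.
\end{proof}

Corollary~\ref{cor:cancel} also constrains global isomorphisms. Let
$P\times Z\to Q\times Z$ be an isomorphism of Poisson manifolds that
sends $(p,z)$ to $(q,z')$. If the germs of $Z$ at $z$ and $z'$ are
isomorphic, then so are the germs of $P$ at $p$ and of $Q$ at $q$.
One cannot conclude that $P\cong Q$.

\begin{example}\label{ex:global}
With zero brackets, $TS^2\times\R$ is isomorphic to
$(S^2\times\R^2)\times\R$. But $TS^2$ and $S^2\times\R^2$ are not
diffeomorphic, since only the first has a nonzero intersection form.

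Unique factorization fails even for compact symplectic manifolds. Let
$\mathbb T_a$ be the two-torus of area $a$. There are
$U,U'\in\mathrm{GL}_2(\mathbb Z)$ with
$U\,\mathrm{diag}(2,3)\,U'=\mathrm{diag}(1,6)$, and they give a
linear symplectomorphism
$\mathbb T_2\times\mathbb T_3\cong\mathbb T_1\times\mathbb T_6$.
\end{example}

\appendix

\section{Strong stable manifolds}

We need the strong stable manifold theorem for maps that may not be
invertible, in each of our three settings. The result is classical,
and we include a proof by Irwin's method \cite{Ir}.

\begin{applemma}\label{lem:irwin}
Let $V$ be a finite-dimensional normed space over $\K$, let
$f:(V,0)\to(V,0)$ be a germ, and let $0<\alpha<1$. Assume that
$\dd_0f$ preserves a splitting $V=V^s\oplus V^c$, with eigenvalues of
modulus less than $\alpha$ on $V^s$ and greater than $\alpha$ on
$V^c$. Denote by $\pr^s$ the projection onto $V^s$. Then there is a
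germ $\sigma:(V^s,0)\to(V,0)$ such that:
\begin{enumerate}[(a)]
\item $\pr^s\circ\sigma=\id$, and $\dd_0\sigma$ is the inclusion of
$V^s$;
\item for all small $\delta>0$, the image $W$ of $\sigma$ is the germ
at $0$ of
$$
W_\delta=\{v:\ |f^n(v)|\le\delta\alpha^n\text{ for all }n\ge0\};
$$
\item every germ $g:(V,0)\to(V,0)$ that commutes with $f$ maps $W$
into $W$.
\end{enumerate}
\end{applemma}

\begin{proof}
Put $f_n(v)=\alpha^{-n-1}f(\alpha^nv)$ for $n\ge0$. These maps are
defined on a common ball, vanish at $0$, and have differential
$L=\alpha^{-1}\dd_0f$ there. For $k\ge1$ we have
$$
\dd^k_vf_n=\alpha^{n(k-1)-1}\,\dd^k_{\alpha^nv}f,
$$
so their derivatives of each order are bounded uniformly in $n$. Let
$\ell^\infty$ be the Banach space of bounded sequences
$y=(y_n)_{n\ge0}$ in $V$. By Taylor's formula and these bounds,
$$
F(y)=\Big(\pr^s y_0,\ \big(y_{n+1}-f_n(y_n)\big)_{n\ge0}\Big)
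$$
defines a smooth map from a neighborhood of $0\in\ell^\infty$ to
$V^s\times\ell^\infty$. It is holomorphic if $f$ is.

Let $L_s$ and $L_c$ be the restrictions of $L$ to $V^s$ and $V^c$.
Both $L_s$ and $L_c^{-1}$ have spectral radius less than one. Hence
the equation $\dd_0F(y)=(v,b)$ has the unique bounded solution
$$
y_n=L_s^nv+\sum_{k<n}L_s^{\,n-1-k}\,b_k^s
-\sum_{k\ge n}L_c^{\,n-1-k}\,b_k^c ,
$$
where $b_k=b_k^s+b_k^c$. So $\dd_0F$ is invertible, and $F$ is a
local diffeomorphism. Define
$$
y(v)=F^{-1}(v,0),\qquad \sigma(v)=y_0(v).
$$
The map $\sigma$ is smooth, and holomorphic if $f$ is. If $f$ is real
analytic, then $\sigma$ is the restriction of the holomorphic map
associated with the complexification of $f$, so it is real analytic.
Property (a) follows from the definition and from the formula above
with $b=0$.

Let $\delta$ be so small that $F$ is injective on the closed ball of
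radius $\delta$. The second component of $F(y)$ vanishes exactly when
$y_n=\alpha^{-n}f^n(y_0)$ for all $n$. Thus $v\in W_\delta$ if and
only if $v$ is the initial term of a sequence $y$ in that ball with
$F(y)=(\pr^sv,0)$. For $v$ near $0$ this means that
$v=\sigma(\pr^sv)$, which proves (b).

Since $y(\cdot)$ is smooth and $y(0)=0$, we have
$|f^n(v)|\le C\alpha^n|v|$ for $v\in W$ near $0$. If $v$ is small
enough, its orbit stays in a neighborhood on which $f$ and $g$
commute and $g$ is Lipschitz. Then
$$
|f^n(g(v))|=|g(f^n(v))|\le C'\alpha^n|v|\le\delta\alpha^n
$$
for all $n$, and (c) follows from (b).
\end{proof}

\end{document}
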